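\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Undecidability of relations among conjugates]{Undecidability of relations among conjugate algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

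\begin{abstract}
We prove that no algorithm decides whether a finite system of equations of the
forms $\sum c_i X_i = 0$ (with $c_i \in \ZZ$) and $X_a X_b = X_c X_d$ has a solution
in nonzero algebraic numbers which are all conjugate to one another. For a single
linear equation there is a simple criterion, conjectured by Smyth and proved by
Ellenberg and Hardt. We show that for every recursively enumerable set $S$ of
positive integers there is a system of this kind on whose conjugate solutions the
ratio $X_1/X_0$ runs through exactly the roots of unity with order in $S$.
The problem remains undecidable when conjugacy is taken over any fixed number field.
The proof encodes difference equations for roots of unity as relations among conjugates.
\end{abstract}

\maketitle

\section{Introduction}

Which algebraic relations can hold among the roots of an irreducible polynomial over
$\QQ$, if the degree of the polynomial is left free? Smyth studied this problem for
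additive and for multiplicative relations in~\cite{Sm86}. He conjectured that, for
nonzero integers $c_1, \ldots, c_n$ with no common factor, the equation
$\sum c_i \alpha_i = 0$ has a solution in nonzero conjugates exactly when no $|c_i|$
exceeds the sum of the others and no prime divides all but one of the $c_i$. Hardt and
Yin proved the analogue over ${\mathbb F}_q(t)$~\cite{HY}, and Ellenberg and Hardt
proved the conjecture itself, which they interpret as a local-to-global
principle~\cite{EH}. There is also an extensive literature on linear, multiplicative
and polynomial relations under restrictions on the degree or the Galois group (see,
for instance, \cite{BDS, BDJ, Dix, Gir}). To our knowledge it has remained open whether
any effective criterion exists for general systems of polynomial relations.
We show that none does.

It is enough to combine linear relations with multiplicative relations of the shape
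$\alpha_a \alpha_b = \alpha_c \alpha_d$. For such systems we prove an analogue of the
Davis--Putnam--Robinson--Matiyasevich theorem: a Galois stable set of roots of unity is
the set of values of $\alpha_1/\alpha_0$ on the conjugate solutions of some system if
and only if it is recursively enumerable (Theorem~\ref{main}). It follows that
solvability in conjugates is undecidable. Moreover, the degree of the smallest solution
admits no computable bound, and no effectively checkable list of obstructions, local
or otherwise, accounts for all unsolvable systems.

Undecidability is known in richer languages. Cherlin and Jarden~\cite{CJ} proved it
for the first-order theory of $\Qbar$ with two or more randomly chosen automorphisms.
In our problem there are only existential quantifiers and the automorphisms have no
names. The statement that $\alpha$ and $\alpha'$ are conjugate prescribes the value of
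an automorphism at one number, while a difference equation needs its values at several
numbers at once. The first half of the proof overcomes this difficulty. We give
relations among eight conjugates of $\alpha$ which force a tuple of roots of unity to be
recoverable from $\alpha$, once a single $2$-adic invariant is known. An automorphism
taking $\alpha$ to $\alpha'$ must then take the tuple of $\alpha$ to the tuple of
$\alpha'$. In the second half we represent an integer $h$ by a root of unity $\theta$ of
order $h$. The identity $\prod_{j<h} (1 - \theta^j w) = 1 - w^h$ allows one difference
equation to express a whole system of linear relations among the reciprocals $1/h$.

Several ingredients are classical. The use of equations such as $\sigma(x) = x^2$ to
study roots of unity goes back to the arguments recorded by Lang~\cite{Lang} and was
developed systematically by Hrushovski~\cite{Hr}. Convexity arguments for conjugates,
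as in Lemma~\ref{linearize}, were used by Smyth~\cite{Sm82, Sm86}. The independence of
the numbers $1 - \omega$ is derived from the nonvanishing of $L(1,\chi)$, as in Bass's
theorem on cyclotomic units~\cite{Bass}, and the treatment of short relations in
Lemma~\ref{independent} is in the spirit of Mann's theorem~\cite{Mann}.

\section{Preliminaries}

Throughout, $\Qbar$ is the algebraic closure of $\QQ$ in $\CC$ and $k \subset \Qbar$ is
a number field. We write $G_k := \Gal(\Qbar/k)$ and $G := G_\QQ$. Integrals over $G$
are taken with respect to the Haar probability measure. The group of all roots of unity
is $\mu$, its $N$-torsion is $\mu_N$, and $\zeta_N := \exp(2 \pi i/N)$. We write
$\ord \eta$ for the order of $\eta \in \mu$, $\Phi_N$ for the $N$th cyclotomic
polynomial, and $v_\ell$ for the $\ell$-adic valuation on $\ZZ$. The \emph{depth} of
$\eta \in \mu$ is $v_2(\ord \eta)$. A Dirichlet character modulo $N$ is regarded as a
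character of $G$ through the action of $G$ on $\mu_N$.

Let $V := \Qbar^\times \otimes_\ZZ \CC$, written additively, and let $[\alpha] \in V$ be
the class of $\alpha \in \Qbar^\times$. Then $[\alpha] = 0$ if and only if
$\alpha \in \mu$. The group $G$ acts linearly on $V$ and every vector has an open
stabilizer.

Apart from basic Galois theory and algebraic number theory, we use three known results.

\begin{fact}[Davis--Putnam--Robinson--Matiyasevich; see~\cite{Davis}]
\label{dprm}
If $S$ is a recursively enumerable set of positive integers, then there is a polynomial
$P$ with integer coefficients such that a positive integer $u_1$ lies in $S$ if and only
if $P(u_1, \ldots, u_p) = 0$ for some $u_2, \ldots, u_p \in \ZZ$.
\end{fact}

\begin{fact}[Zsigmondy~\cite{Zs}]
\label{zsigmondy}
For every $N \geq 1$ there is an odd prime $\ell$ modulo which $4$ has multiplicative
order exactly $N$.
\end{fact}

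\begin{fact}[Dirichlet; see~{\cite[Chapter 4]{Wash}}]
\label{dirichlet}
If $\chi$ is an even primitive Dirichlet character of conductor $f > 1$, then
$$\sum_{a \in (\ZZ/f\ZZ)^\times} \overline{\chi}(a) \log |1 - \zeta_f^a| \neq 0.$$
\end{fact}

The sum in Fact~\ref{dirichlet} is, up to sign, the product of $L(1,\chi)$ and a Gauss
sum. We now name the systems with which we are concerned.

\begin{definition}
A \emph{Smyth system} is a finite set $\Sigma$ of equations in unknowns
$X_0, \ldots, X_n$, each having one of the forms
$$c_0 X_0 + \cdots + c_n X_n = 0 \quad (c_i \in \ZZ), \qquad\qquad X_a X_b = X_c X_d.$$
A \emph{conjugate solution over $k$} is a solution
$(\alpha_0, \ldots, \alpha_n) \in (\Qbar^\times)^{n+1}$ whose coordinates all lie in one
$G_k$-orbit. For $p \leq n$ we let $R_p(\Sigma,k)$ be the set of tuples
$(\alpha_1/\alpha_0, \ldots, \alpha_p/\alpha_0)$ arising from such solutions. When no
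field is mentioned, $k = \QQ$.
\end{definition}

\begin{remark}
As in Smyth's conjecture, the $\alpha_i$ need not be distinct and their degree is
unrestricted. The variant with distinct conjugates is treated in
Section~\ref{refinements}.
\end{remark}

A second kind of system serves as an intermediary.

\begin{definition}
\label{diffsystem}
A \emph{cyclotomic difference system} $\cD$ has as unknowns a tuple
$x = (x_1, \ldots, x_p)$, a number $z$, and automorphisms $\sigma_1, \ldots, \sigma_d$.
It consists of finitely many equations
\begin{equation}
\label{polyeq}
P(x, \sigma_1 x, \ldots, \sigma_d x) = 0
\end{equation}
and a single equation
\begin{equation}
\label{normeq}
B(x) \, \sigma_1(z) = A(x) \, z,
\end{equation}
where $A$, $B$ and the various $P$ are polynomials with integer coefficients. In a
\emph{solution over $k$} we require $x \in \mu^p$, $z \in \Qbar^\times$ and
$\sigma_1, \ldots, \sigma_d \in G_k$.
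\end{definition}

Our main result is the following.

\begin{theorem}
\label{main}
A set $S$ of positive integers is recursively enumerable if and only if there is a Smyth
system $\Sigma$ with
$$R_1(\Sigma,\QQ) = \{ t \in \mu ~|~ \ord t \in S \}.$$
\end{theorem}

Applied to a set which is not recursive, it settles the decision problem.

\begin{corollary}
\label{undecidable}
No algorithm decides whether a given Smyth system has a conjugate solution.
\end{corollary}

\section{Proof of the main theorem}

We first show that Smyth systems simulate cyclotomic difference systems
(Proposition~\ref{encode}), and then that the latter define all recursively enumerable
sets of orders (Proposition~\ref{arithmetic}).

The equations of a Smyth system are homogeneous, so a solution may be rescaled. By the
next lemma, rescaling absorbs any factors which are roots of unity.

\begin{lemma}
\label{kummer}
Let $\alpha_0, \ldots, \alpha_b \in \Qbar^\times$ be conjugate over $k$ and let
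$N \geq 1$. There is $\beta \in \Qbar^\times$ such that the numbers
$\beta \eta \alpha_v$, for $\eta \in \mu_N$ and $0 \leq v \leq b$, are all conjugate
over $k$.
\end{lemma}

\begin{proof}
Let $F$ be a finite Galois extension of $k$ containing $\mu_N$ and the $\alpha_v$. Take
a rational prime $\ell$ unramified in $F$ and let $\beta^N = \ell$. The polynomial
$T^N - \ell$ is Eisenstein at a prime of $F$ above $\ell$, hence irreducible over $F$.
So every $g \in \Gal(F/k)$ extends to an automorphism of $F(\beta)$ taking $\beta$ to any
prescribed $\eta \beta$. If $g \alpha_0 = \alpha_v$, this extension takes
$\beta \alpha_0$ to $\beta \eta \alpha_v$.
\end{proof}

As a consequence, we may allow linear equations whose coefficients are polynomials in
unknown roots of unity.

\begin{lemma}
\label{linearize}
Let $\cE$ be a finite set of equations of the form
$\sum_{v=0}^b P_v(t) \alpha_v = 0$, where $t = (t_1, \ldots, t_p)$ and the $P_v$ are
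polynomials with integer coefficients. There is a Smyth system $\Sigma$ such that, for
every $k$, the set $R_p(\Sigma,k)$ consists of those $t \in \mu^p$ for which $\cE$ has a
solution in nonzero numbers $\alpha_0, \ldots, \alpha_b$ conjugate over $k$.
\end{lemma}

\begin{proof}
Let $D \geq 2$ bound the degrees of all the $P_v$, and let $e_1, \ldots, e_p$ be the
standard basis of $\ZZ^p$. We use unknowns $X_{v,a}$ with $0 \leq v \leq b$ and
$a \in \{0, \ldots, D\}^p$, listed so that $X_0 = X_{0,0}$ and $X_j = X_{0,e_j}$ for
$1 \leq j \leq p$. The system $\Sigma$ consists of the equations
$$X_{v,a+e_j} X_{0,0} = X_{v,a} X_{0,e_j} \qquad (a_j < D)$$
and of the linear equations obtained from $\cE$ on replacing each $t^a \alpha_v$ by
$X_{v,a}$. Its solutions in nonzero numbers are exactly the tuples
$X_{v,a} = t^a \alpha_v$, where $(t,\alpha)$ is a solution of $\cE$ in nonzero numbers.

Suppose that such a tuple is a conjugate solution over $k$. The $G$-orbit of
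$[\alpha_0]$ spans a finite dimensional subspace of $V$, which carries a $G$-invariant
Hermitian norm. The three points $[\alpha_0]$, $[\alpha_0] + [t_j]$ and
$[\alpha_0] + 2[t_j]$ lie in this orbit and so have the same norm. By strict convexity
$[t_j] = 0$. Thus $t \in \mu^p$.

Conversely, suppose that $t \in \mu^p$ and that the $\alpha_v$ are conjugate over $k$ and
satisfy $\cE$. By Lemma~\ref{kummer}, some multiple $(\beta t^a \alpha_v)$ is a conjugate
solution of $\Sigma$ over $k$.
\end{proof}

To store a root of unity $\eta$ inside an algebraic number we use the factor $4 - \eta$.
Such factors are detected by the following linear forms.

\begin{lemma}
\label{functional}
Let $\chi$ be a Dirichlet character and $\phi: \mu \to \CC$ a function with
$\phi(g \eta) = \chi(g) \phi(\eta)$ for all $g \in G$ and $\eta \in \mu$. There is a
linear form $\lambda: V \to \CC$ such that $\lambda(g u) = \chi(g) \lambda(u)$ for all
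$g \in G$ and $u \in V$, and $\lambda[4 - \eta] = \phi(\eta)$ for all $\eta \in \mu$.
\end{lemma}

\begin{proof}
The vectors $[4 - \eta]$ are linearly independent. Indeed, given a nontrivial relation,
choose among the roots of unity with nonzero coefficient one, say $\eta$, of the largest
order $N$. Let $\ell$ be as in Fact~\ref{zsigmondy}. Then $\ell > N$ and $\ell$ divides
$\Phi_N(4)$, which is the norm of $4 - \eta$. So $4 - \eta$ has positive value for some
extension of $v_\ell$ to $\Qbar$. Every other $\eta'$ in the relation has order less than
$\ell$, and roots of unity of order prime to $\ell$ have distinct reductions. Hence
$4 - \eta'$ has value zero. The valuation extends to a linear form on $V$, and applying
it to the relation gives a contradiction.

We may therefore choose a linear form $\lambda_0$ on $V$ with
$\lambda_0[4 - \eta] = \phi(\eta)$ for all $\eta$. The form
$\lambda(u) := \int_G \overline{\chi}(g) \lambda_0(g u) \, dg$ has the required
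properties.
\end{proof}

Let $N$ be divisible by $16$. We call a character $\chi$ modulo $N$ \emph{wild} if
$\chi(1 + N/2) = -1$. The wild characters form the complement of a subgroup of index two
in the character group, so they generate that group. For wild $\chi$ define
$\phi_{N,\chi}(\zeta_N^a) := \chi(a)$ when $a$ is prime to $N$, and
$\phi_{N,\chi}(\eta) := 0$ when $\ord \eta \neq N$. We fix a corresponding form
$\lambda_{N,\chi}$ as in Lemma~\ref{functional}. For every $\eta$ of depth at least four,
\begin{equation}
\label{rotate}
\phi_{N,\chi}(-\eta) = - \phi_{N,\chi}(\eta), \qquad
\phi_{N,\chi}(i \eta) = \pm i \, \phi_{N,\chi}(\eta),
\end{equation}
where the sign may depend on $\eta$. To see this, note that $\eta$, $-\eta$ and $i\eta$
have the same order, which we may suppose to be $N$. Then $-\eta = \eta^{1 + N/2}$ and
$i \eta = \eta^b$ with $b = 1 \pm N/4$. Since $16 \mid N$ we have
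$b^2 \equiv 1 + N/2 \pmod N$, whence $\chi(b)^2 = -1$.

\begin{definition}
For $y = (y_0, \ldots, y_n) \in \mu^{n+1}$ and $\epsilon \in \mu$ put
$$U(y) := \prod_{j=0}^n (4 - y_j)^{3^j}, \qquad
\epsilon y := (\epsilon y_0, \ldots, \epsilon y_n).$$
We say that $\alpha \in \Qbar^\times$ is \emph{marked by $y$} if
$\alpha \, U(\epsilon y)/U(y)$ is conjugate to $\alpha$ over $\QQ$ for every
$\epsilon \in \mu_8$.
\end{definition}

If $\alpha$ is marked by $y$ and $g \in G$, then $g \alpha$ is marked by $g y$. The
definition makes no direct assumption on the cofactor $\alpha/U(y)$, which might contain
further factors $4 - \eta$. The next lemma shows that the relevant linear forms vanish on
the cofactor.

\begin{lemma}
\label{onemark}
Suppose that $\alpha$ is marked by $y$.
\begin{enumerate}
\item Every $y_j$ has depth at least four.
\item If $N$ is the order of some $y_j$ and $\chi$ is wild modulo $N$, then
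$\lambda_{N,\chi}[\alpha] = \lambda_{N,\chi}[U(y)] \neq 0$.
\item All the $y_j$ have the same depth $h$. Every $g \in G$ with
$g \alpha = \alpha \, U(-y)/U(y)$ acts on $\mu_{2^h}$ by raising to the power
$1 + 2^{h-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma~\ref{functional} to the trivial character and the indicator function of
the roots of unity of odd order. The resulting form $\lambda$ is $G$-invariant, so
$\lambda[U(\epsilon y)]$ is the same for all $\epsilon \in \mu_8$. Its value is
$\sum_{j \in J(\epsilon)} 3^j$, where $J(\epsilon)$ is the set of $j$ for which the
$2$-primary component of $y_j$ is $\epsilon^{-1}$. Distinct sets give distinct sums, so
the eight sets $J(\epsilon)$ coincide. They are also pairwise disjoint, so they are empty.

(2) Write $\lambda$ and $\phi$ for $\lambda_{N,\chi}$ and $\phi_{N,\chi}$, and put
$P := \lambda[U(y)]$ and $Q := \lambda[U(iy)]$. Divide the indices $j$ with
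$\ord y_j = N$ into two classes according to the sign in~\eqref{rotate} for
$\eta = y_j$. Let $C_+$ and $C_-$ be the sums of $3^j \phi(y_j)$ over these classes. Then
$$P = C_+ + C_-, \qquad Q = i (C_+ - C_-).$$
At least one class is nonempty, and the modulus of the largest term exceeds the sum of
the moduli of all the other terms. Hence $|C_+| \neq |C_-|$. As
$\operatorname{Im}(Q \overline{P}) = |C_+|^2 - |C_-|^2$, the numbers $P$ and $Q$ are
linearly independent over $\RR$.

Put $c := \lambda[\alpha] - P$. By~\eqref{rotate}, the values of $\lambda$ on the
conjugates $\alpha \, U(\epsilon y)/U(y)$ with $\epsilon \in \mu_4$ are $c \pm P$ and
$c \pm Q$. Since $|\lambda|$ is constant on $G$-orbits, $|c + P| = |c - P|$ and
$|c + Q| = |c - Q|$. So $c$ is orthogonal to both $P$ and $Q$ in the real plane $\CC$.
Therefore $c = 0$.

(3) Such a $g$ exists because $\alpha$ is marked by $y$. In the notation of~(2) we have
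$\chi(g) P = \lambda[g \alpha] = -P$, so $\chi(g) = -1$ for every wild $\chi$ modulo $N$.
As these characters generate the character group, $g$ acts on $\mu_N$ by raising to the
power $1 + N/2$. If $s \in \ZZ_2^\times$ gives the action of $g$ on the $2$-power roots
of unity, it follows that $v_2(s - 1) = v_2(N) - 1$. This holds with $N = \ord y_j$ for
each $j$, which proves both assertions.
\end{proof}

We call $h$ the \emph{depth} of the marking $y$. A number has at most one marking of
given length and depth.

\begin{proposition}
\label{unique}
If $\alpha$ is marked by two tuples $y, y' \in \mu^{n+1}$ of the same depth, then
$y = y'$.
\end{proposition}

\begin{proof}
Let $h$ be the common depth. Suppose that $y \neq y'$, let $j$ be the largest index with
$y_j \neq y'_j$, and put $N := \ord y'_j$.

We check first that $N$ is also the order of some coordinate of $y$. Let $\psi$ be a wild
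character modulo $2^h$. It is still wild when regarded modulo $N$, so
$\lambda_{N,\psi}[\alpha] \neq 0$ by Lemma~\ref{onemark}(2) applied to $y'$. Choose
$g \in G$ with $g \alpha = \alpha \, U(-y)/U(y)$. By Lemma~\ref{onemark}(3) we have
$\psi(g) = -1$, so $\lambda_{N,\psi}[g \alpha] \neq \lambda_{N,\psi}[\alpha]$. Thus
$\lambda_{N,\psi}$ does not vanish on both $[U(y)]$ and $[U(-y)]$, and some coordinate of
$y$ has order $N$.

Lemma~\ref{onemark}(2) now applies to both tuples. For every wild $\chi$ modulo $N$ it
gives
$$\sum_{l \leq j} 3^l \bigl( \phi_{N,\chi}(y'_l) - \phi_{N,\chi}(y_l) \bigr) = 0.$$
Multiply by $\overline{\phi_{N,\chi}(y'_j)}$ and average over the wild $\chi$. The average
of $\chi(a)$ is $1$ for $a = 1$, is $-1$ for $a = 1 + N/2$, and is $0$ for the other units
$a$ modulo $N$. We obtain
$$\sum_{l \leq j} 3^l \bigl( \delta(y'_l) - \delta(y_l) \bigr) = 0,$$
where $\delta(y'_j) = 1$, $\delta(-y'_j) = -1$, and $\delta$ vanishes elsewhere. The term
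with $l = j$ is at least $3^j$. The other terms contribute at most
$2 \sum_{l<j} 3^l < 3^j$ in absolute value, a contradiction.
\end{proof}

So the conjugacy of two marked numbers can be made to imply the conjugacy of their
markings, as tuples. This is what is needed to encode difference equations.

\begin{proposition}
\label{encode}
Let $\cD$ be a cyclotomic difference system, with the notation of
Definition~\ref{diffsystem}. There is a Smyth system $\Sigma$ such that, for every $k$,
the set $R_p(\Sigma,k)$ consists of the tuples $x$ which occur in solutions of $\cD$
over $k$.
\end{proposition}

\begin{proof}
We define a system $\cE$ as in Lemma~\ref{linearize}. Its unknown roots of unity are the
coordinates of tuples
$$x^{(s)} = (x^{(s)}_1, \ldots, x^{(s)}_p), \qquad
y^{(s)} = (y^{(s)}_0, \ldots, y^{(s)}_{p+d}) \qquad (0 \leq s \leq d),$$
with $x^{(0)}$ listed first, and one further root $\epsilon$. Its unknown conjugates are
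$\alpha_{s,a}$ for $0 \leq s \leq d$ and $0 \leq a \leq 7$. The equations are
\begin{gather}
\epsilon^4 + 1 = 0, \qquad y^{(s)}_j = x^{(s)}_j y^{(s)}_0
  \quad (0 \leq s \leq d,\ 1 \leq j \leq p), \tag{E1} \\
P(x^{(0)}, \ldots, x^{(d)}) = 0 \quad \text{for each equation~\eqref{polyeq} of } \cD,
  \tag{E2} \\
\prod_{a \in \{1,3,5,7\}} \bigl( y^{(s)}_0 - (y^{(0)}_{p+s})^a \bigr) = 0
  \quad (1 \leq s \leq d), \tag{E3} \\
U(y^{(s)}) \, \alpha_{s,a} = U(\epsilon^a y^{(s)}) \, \alpha_{s,0}
  \quad (0 \leq s \leq d,\ 1 \leq a \leq 7), \tag{E4} \\
B(x^{(0)}) \, U(y^{(0)}) \, \alpha_{1,0} = A(x^{(0)}) \, U(y^{(1)}) \, \alpha_{0,0}.
  \tag{E5}
\end{gather}
Equations (E1)--(E3) take the form required in Lemma~\ref{linearize} after multiplication
by $\alpha_{0,0}$. By that lemma, it suffices to show that the tuples $x^{(0)}$ for which
$\cE$ is solvable, with the $\alpha_{s,a}$ nonzero and conjugate over $k$, are the tuples
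$x$ in the statement.

Given such a solution of $\cE$, choose $\sigma_s \in G_k$ with
$\sigma_s \alpha_{0,0} = \alpha_{s,0}$ for $1 \leq s \leq d$. By (E1) and (E4), each
$\alpha_{s,0}$ is marked by $y^{(s)}$. For $s \geq 1$ it is therefore also marked by
$\sigma_s y^{(0)}$. By (E3), a coordinate of $y^{(s)}$ is an odd power of a coordinate of
$y^{(0)}$, so the two markings have the same depth. Proposition~\ref{unique} gives
$y^{(s)} = \sigma_s y^{(0)}$, and hence $x^{(s)} = \sigma_s x^{(0)}$. Put $x := x^{(0)}$
and $z := \alpha_{0,0}/U(y^{(0)})$. Then $\sigma_1 z = \alpha_{1,0}/U(y^{(1)})$, and (E2)
and (E5) are the equations of $\cD$.

Conversely, let $(x, z, \sigma_1, \ldots, \sigma_d)$ be a solution of $\cD$ over $k$ and
put $F := k(x, z, \zeta_8)$. The image of $G_F$ in $\ZZ_2^\times$ under the cyclotomic
character is open. So for $h$ large and $\xi := \zeta_{2^h}$ there is $\tau \in G_F$ with
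$\tau \xi = \xi^{1 + 2^{h-3}} = \zeta_8 \xi$. Write $\sigma_s \xi = \xi^{a_s b_s}$ with
$a_s \in \{1,3,5,7\}$ and $b_s \equiv 1 \pmod 8$, and put
$$y := (\xi, x_1 \xi, \ldots, x_p \xi, \xi^{b_1}, \ldots, \xi^{b_d}).$$
Then $\tau y = \zeta_8 y$, while $\tau$ fixes $z$ and $\zeta_8$. The eight numbers
$z \, U(\zeta_8^a y)$ are thus conjugate over $k$. With $\sigma_0$ the identity, set
$$\epsilon := \zeta_8, \quad x^{(s)} := \sigma_s x, \quad y^{(s)} := \sigma_s y, \quad
\alpha_{s,a} := \sigma_s(z) \, U(\epsilon^a y^{(s)}).$$
Since $\sigma_s$ permutes $\mu_8$, each $\alpha_{s,a}$ is the image under $\sigma_s$ of one
of these eight numbers. So the $\alpha_{s,a}$ are conjugate over $k$, and (E1)--(E5) hold
by construction.
\end{proof}

We turn to the arithmetic of cyclotomic difference systems. The first observation
concerns the pair of equations $\sigma w = \theta w$, $\sigma \theta = \theta$.

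\begin{lemma}
\label{unipotent}
Let $w \in \mu$ and let $s > 1$ be an integer. Put $\theta := w^{s-1}$ and
$h := \ord \theta$, and suppose that $\theta^s = \theta$. Then
$\ord w = h \cdot \ord (w^h)$, and
$$v_\ell(\ord (w^h)) = v_\ell(s-1) \geq v_\ell(h)$$
for every prime $\ell$ dividing $h$. In particular, $h^2$ divides $\ord w$.
\end{lemma}

\begin{proof}
Let $W := \ord w$. Then $h = W/\gcd(W, s-1)$, so $w^h$ has order $\gcd(W,s-1)$. If
$\ell \mid h$, then $v_\ell(W) > v_\ell(s-1)$. Finally, $\theta^s = \theta$ means that
$h \mid s-1$.
\end{proof}

The numbers $1 - \omega$ with $\omega \in \mu$ satisfy many multiplicative relations.
Under a condition at the small primes, however, there are no short ones other than those
coming from $[1 - \omega] = [1 - \omega^{-1}]$.

\begin{lemma}
\label{independent}
Let $\omega_1, \ldots, \omega_r \in \mu \smallsetminus \{1\}$. Suppose that for each prime
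$\ell \leq 2r+1$ there is an integer $m_\ell \geq 2r+1$ with
$v_\ell(\ord \omega_\nu) \in \{0, m_\ell\}$ for all $\nu$. If
$\sum_\nu a_\nu [1 - \omega_\nu] = 0$ in $V$, then for every $\omega \in \mu$ the sum of
the $a_\nu$ with $\omega_\nu \in \{\omega, \omega^{-1}\}$ is zero.
\end{lemma}

\begin{proof}
Collect the terms belonging to each pair $\{\omega, \omega^{-1}\}$ and discard those whose
total coefficient is zero. Suppose that some terms remain. After renumbering, we have a
relation with at most $r$ terms, in which all $a_\nu$ are nonzero, the pairs
$\{\omega_\nu, \omega_\nu^{-1}\}$ are distinct, and $\omega_1$ has the largest order $N$.
The hypothesis at $\ell = 2$ gives $N > 2$. Let $J$ be the set of $\nu$ with
$\ord \omega_\nu = N$, and write $\omega_\nu = \zeta_N^{b_\nu}$ for $\nu \in J$.

Call a character $\chi$ modulo $N$ \emph{good} if its conductor $f$ is divisible by every
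prime factor of $N$ and $v_\ell(f) = v_\ell(N)$ for all $\ell > 2r+1$. For $\chi$ good and
even, consider the linear form on $V$ given by
$$\Lambda[\alpha] := \int_G \overline{\chi}(g) \log |g \alpha| \, dg.$$
It satisfies $\Lambda(g u) = \chi(g) \Lambda(u)$. So $\Lambda[1 - \omega_\nu] = 0$ unless
$\chi$ is trivial on the stabilizer of $\omega_\nu$, that is, unless
$f \mid \ord \omega_\nu$. In that case the hypothesis on the small primes gives
$N \mid \ord \omega_\nu$, whence $\nu \in J$.

Since $N$ and $f$ have the same prime factors, all $N/f$ lifts of a unit $a$ modulo $f$
are units modulo $N$. The product of $1 - \zeta_N^{a'}$ over these lifts $a'$ is
$1 - \zeta_f^a$. With $\varphi$ denoting Euler's function, Fact~\ref{dirichlet} gives
$$\varphi(N) \, \Lambda[1 - \zeta_N]
= \sum_{a \in (\ZZ/f\ZZ)^\times} \overline{\chi}(a) \log |1 - \zeta_f^a| \neq 0.$$
Applying $\Lambda$ to the relation, we get $\sum_{\nu \in J} a_\nu \chi(b_\nu) = 0$.
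Consequently
\begin{equation}
\label{goodsum}
\sum_{\nu \in J} a_\nu \bigl( \chi(b_\nu) + \chi(-b_\nu) \bigr) = 0
\end{equation}
for every good $\chi$, the case of odd $\chi$ being trivial.

Write $(\ZZ/N\ZZ)^\times = \prod_{\ell \mid N} C_\ell$, where $C_\ell$ is the group of
units modulo $\ell^{v_\ell(N)}$. Put $H_\ell := C_\ell$ if $\ell \leq 2r+1$ or
$v_\ell(N) = 1$. Otherwise let $H_\ell$ be the kernel of reduction modulo
$\ell^{v_\ell(N)-1}$, which has order $\ell$. A character is good exactly when it is
nontrivial on every $H_\ell$. Moreover $\# H_\ell > 2r$ in all cases, since
$\# H_\ell \geq 2^{2r}$ for $\ell \leq 2r+1$ and $\# H_\ell \geq \ell - 1$ otherwise.

Let $c_\ell \in C_\ell$ be the component of $b_1$. Choose $c'_\ell \in c_\ell H_\ell$
different from the components of all the elements $\pm b_\nu$ with $\nu \in J$. Let
$\Psi_\ell$ be the function on $C_\ell$ equal to $1$ at $c_\ell$, to $-1$ at $c'_\ell$,
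and to $0$ elsewhere. It is orthogonal to the characters trivial on $H_\ell$. Hence
$\Psi := \prod_\ell \Psi_\ell$ is a linear combination of good characters,
and~\eqref{goodsum} holds with $\Psi$ in place of $\chi$. But the elements $\pm b_\nu$ are
distinct, and $\Psi$ equals $1$ at $b_1$ and $0$ at all the others. So $a_1 = 0$, a
contradiction.
\end{proof}

Multiplying roots of unity multiplies their orders when those orders are coprime. We
therefore put Fact~\ref{dprm} in a form where only coprime integers need be multiplied.

\begin{lemma}
\label{normalform}
Let $S$ be a recursively enumerable set of positive integers and put
$F_0 := 2 T_0 - T_1 + T_2$. There are $m \geq 2$ and polynomials
$F_1, \ldots, F_E \in \ZZ[T_1, \ldots, T_m]$, of degree at most one in each variable, with
the following properties.
\begin{enumerate}
\item If $(n_0, \ldots, n_m)$ is a common zero of $F_0, \ldots, F_E$ in positive integers
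and $n_1, \ldots, n_m$ are odd, then $n_0 \in S$.
\item If $n_0 \in S$ and $L$ is a positive integer, then $n_0$ extends to a common zero in
which $n_1, \ldots, n_m$ are positive, pairwise coprime and prime to $L$, and
$n_1 \equiv n_2 \equiv 1 \pmod {n_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By introducing further unknowns, replace the equation of Fact~\ref{dprm} by a system of
equations of the forms $u_i = 1$, $u_i = u_j$, $u_i + u_j = u_l$, and $u_i u_j = u_l$ with
$i \neq j$. Substitute $u_i = (T_{2i-1} - T_{2i})/2$ and clear denominators to obtain
$F_1, \ldots, F_E$. The equation $F_0 = 0$ says that $u_1 = T_0$, so~(1) holds.

For~(2), take an integer solution $(u_i)$ with $u_1 = n_0$ and choose the pairs
$(n_{2i-1}, n_{2i})$ in turn. If $u_i = 0$, take $(1,1)$. Otherwise let $L'$ be the product
of $2 |u_i| L$ and all the $n_j$ with $j \geq 1$ already chosen. By the Chinese remainder
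theorem there is a large odd $b$ such that $b \not\equiv 0, -2u_i$ modulo each odd prime
factor of $L'$. Then $b + 2u_i$ and $b$ are positive, prime to $L'$ and prime to each
other, and we take them as the pair. For $i = 1$ these conditions are compatible with
$b \equiv 1 \pmod {n_0}$, because zero is the only excluded class modulo a prime factor
of $n_0$.
\end{proof}

A cyclotomic difference system has only one equation of type~\eqref{normeq}, and it has to
carry all of $F_0, \ldots, F_E$. We keep these polynomials apart by means of auxiliary
primes $q_1, \ldots, q_E$.

\begin{proposition}
\label{arithmetic}
For every recursively enumerable set $S$ of positive integers there is a cyclotomic
difference system such that the values of $x_1$ in its solutions over $\QQ$ are exactly the
roots of unity with order in $S$.
\end{proposition}

\begin{proof}
Take $F_0, \ldots, F_E$ from Lemma~\ref{normalform}. Divide $F_0$ by $T_0 T_1 T_2$ and the
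other $F_e$ by $T_1 \cdots T_m$. For positive integers $n_0, \ldots, n_m$, the equations
$F_e = 0$ become
\begin{equation}
\label{reciprocal}
\sum_{\nu \in J_e} \frac{c_\nu}{\prod_{i \in I_\nu} n_i} = 0 \qquad (0 \leq e \leq E).
\end{equation}
Here $\{1, \ldots, r\}$ is the disjoint union of the sets $J_e$, the $c_\nu$ are nonzero
integers, and $I_\nu \subseteq \{0, \ldots, m\}$. The set $J_0$ is nonempty, and
$0 \in I_\nu$ only if $\nu \in J_0$. Choose distinct primes $q_1, \ldots, q_E > 2r+1$ and
put
$$K := ((2r+1)!)^{2r+1} q_1 \cdots q_E, \qquad K_0 := K^2, \qquad
K_e := q_e \quad (e \geq 1).$$

The unknown roots of unity of our system are $t$ (listed first), $\kappa$,
$\eta_0, \ldots, \eta_m$, and $\theta_\nu$, $w_\nu$ for $1 \leq \nu \leq r$. The unknown
automorphisms are $\sigma$ (listed first) and the $\rho_i$, $\tau_\nu$ and $\pi_\nu$ below.
For $\nu \in J_e$, let $\kappa_\nu$ stand for $1$ if $0 \in I_\nu$ and for
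$\kappa^{K^2/K_e}$ otherwise. The equations are
\begin{gather}
\Phi_{K^2}(\kappa) = 0, \quad t = \eta_0^{K^2}, \quad \rho_0 \eta_0 = \kappa^K \eta_0,
  \quad (\rho_0 \kappa)^K = \kappa^K, \tag{D1} \\
\rho_i \eta_i = \eta_i^2, \quad \rho_i \eta_j = \eta_j
  \quad (1 \leq i \leq m,\ 0 \leq j \leq m,\ j \neq i), \tag{D2} \\
\tau_\nu \theta_\nu = \kappa_\nu \prod_{i \in I_\nu} \eta_i \quad (1 \leq \nu \leq r),
  \tag{D3} \\
\pi_\nu w_\nu = w_\nu^{K/q_e} \quad (\nu \in J_e,\ e \geq 1), \tag{D4} \\
\sigma w_\nu = \theta_\nu w_\nu, \quad \sigma \theta_\nu = \theta_\nu
  \quad (1 \leq \nu \leq r), \tag{D5} \\
\sigma(z) \prod_{c_\nu < 0} (1 - w_\nu)^{-c_\nu} = z \prod_{c_\nu > 0} (1 - w_\nu)^{c_\nu}.
  \tag{D6}
\end{gather}
Given positive integers $n_0, \ldots, n_m$, we write
$h_\nu := K_e \prod_{i \in I_\nu} n_i$ for $\nu \in J_e$. Thus~\eqref{reciprocal} says that
$\sum_{\nu \in J_e} c_\nu/h_\nu = 0$ for every $e$.

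\medskip
\noindent
{\bf Claim 1}: In any solution, the integers $n_0 := \ord t$ and $n_i := \ord \eta_i$
($1 \leq i \leq m$) satisfy~\eqref{reciprocal}, and $n_1, \ldots, n_m$ are odd. In
particular, $\ord t \in S$.

\medskip
\noindent
{\bf Proof of Claim 1:}
By (D1) and Lemma~\ref{unipotent}, $K^2$ divides $\ord \eta_0$. Hence
$\ord \eta_0 = K^2 n_0$. By (D2), each $n_i$ with $i \geq 1$ is odd. It is also prime to
$\ord \eta_j$ for $j \neq i$, since a common prime factor $\ell$ would make $\rho_i$ act on
$\mu_\ell$ both by squaring and trivially. It now follows from (D3) that
$\ord \theta_\nu = h_\nu$.

Choose an integer $s > 1$ with $\sigma w_\nu = w_\nu^s$ for all $\nu$, and put
$\omega_\nu := w_\nu^{h_\nu}$. By (D5), Lemma~\ref{unipotent} applies to each $w_\nu$. For
$\nu \in J_0$ it gives
$$v_\ell(\ord \omega_\nu) = v_\ell(s-1) \geq v_\ell(K^2) \qquad
\text{for all primes } \ell \mid K.$$
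For $\nu \in J_e$ with $e \geq 1$ it gives $q_e \mid \ord \omega_\nu$, while (D4) shows that
$\ord \omega_\nu$ is prime to $K/q_e$. Therefore
\begin{equation}
\label{separate}
\gcd(\ord \omega_\nu, K) =
\begin{cases} K & \text{if } \nu \in J_0, \\
q_e & \text{if } \nu \in J_e \text{ and } e \geq 1. \end{cases}
\end{equation}
In particular $\omega_\nu \neq 1$ and $w_\nu \neq 1$. The hypothesis of
Lemma~\ref{independent} holds with $m_\ell = v_\ell(s-1)$.

Let $D$ be a positive common multiple of the $h_\nu$ with $\sigma^D z = z$. By (D6),
$\sigma(z)/z = \prod_\nu (1 - w_\nu)^{c_\nu}$. We multiply together the images of this
identity under $\sigma^j$ for $0 \leq j < D$. As
\begin{equation}
\label{distribution}
\prod_{j=0}^{D-1} \sigma^j(1 - w_\nu) = \prod_{j=0}^{D-1} (1 - \theta_\nu^j w_\nu)
= (1 - w_\nu^{h_\nu})^{D/h_\nu},
\end{equation}
we find that $\sum_\nu (c_\nu/h_\nu) [1 - \omega_\nu] = 0$. By Lemma~\ref{independent}, the
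sum of $c_\nu/h_\nu$ over the $\nu$ for which $\omega_\nu$ has any given order is zero.
By~\eqref{separate}, that order determines the set $J_e$ containing $\nu$.
So~\eqref{reciprocal} holds, and $n_0 \in S$ by Lemma~\ref{normalform}(1).
\hfill $\Box$

\medskip
\noindent
{\bf Claim 2}: If $n_0 \in S$, then there is a solution over $\QQ$ with $t = \zeta_{n_0}$.

\medskip
\noindent
{\bf Proof of Claim 2:}
Choose $n_1, \ldots, n_m$ by Lemma~\ref{normalform}(2) with $L = K n_0$, and put
$M := K^2 n_0 n_1 \cdots n_m$. Set
$$\kappa := \zeta_{K^2}, \qquad \eta_0 := \zeta_{K^2 n_0}, \qquad
\eta_i := \zeta_{n_i} \quad (i \geq 1).$$
Let $\rho_0$ act on $\mu_{K^2 n_0}$ by the power $1 + K n_0$. For $i \geq 1$ let $\rho_i$ act
by squaring on $\mu_{n_i}$ and trivially on $\mu_{M/n_i}$. This is possible because $n_i$ is
odd and prime to $M/n_i$. Then (D1) and (D2) hold.

Put $M_0 := M$. For $e \geq 1$ let $M_e$ be the largest divisor of $M$ whose prime factors all
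divide $q_e n_1 \cdots n_m$. For $\nu \in J_e$, the integer $h_\nu$ divides $M_e$ and is prime
to $M/M_e$. Set
$$w_\nu := \zeta_{h_\nu M_e}, \qquad \theta_\nu := w_\nu^M = \zeta_{h_\nu}^{M/M_e}.$$
Both $\theta_\nu$ and the right hand side of (D3) have order $h_\nu$, so a suitable $\tau_\nu$
exists. For $e \geq 1$ the order of $w_\nu$ is prime to $K/q_e$, so a suitable $\pi_\nu$
exists. All the $w_\nu$ lie in $\mu_{M^2}$. If $\sigma$ acts on this group by the power
$1 + M$, then (D5) holds.

The restriction of $\sigma$ to $\QQ(\mu_{M^2})$ has order $M$. By~\eqref{distribution} with
$D = M$, the norm of $\gamma := \prod_\nu (1 - w_\nu)^{c_\nu}$ down to its fixed field is
$$\prod_{e=0}^E (1 - \zeta_{M_e})^{M \sum_{\nu \in J_e} c_\nu/h_\nu} = 1.$$
By Hilbert's Theorem 90, $\gamma = \sigma(z)/z$ for some nonzero $z \in \QQ(\mu_{M^2})$. This
is (D6).
\hfill $\Box$

\medskip
Applying an element $g \in G$ to the numbers in a solution, and conjugating its automorphisms
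by $g$, gives another solution. So every root of unity of order $n_0 \in S$ occurs as $t$, and
by Claim~1 no other root of unity does.
\end{proof}

The main theorem and its corollary now follow quickly.

\begin{proof}[Proof of Theorem~\ref{main}]
If $S$ is recursively enumerable, apply Proposition~\ref{encode} to the system of
Proposition~\ref{arithmetic}. For the converse, one can list all tuples of algebraic numbers,
test whether each is a conjugate solution of $\Sigma$ by exact arithmetic and comparison of
minimal polynomials, and compute the order of $\alpha_1/\alpha_0$ when it is. This
enumerates $S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{undecidable}]
Let $S$ be recursively enumerable but not recursive, and let $\Sigma$ be the system just
constructed for $S$. For $n \geq 1$, form a Smyth system $\Sigma_n$ by adjoining to $\Sigma$
new unknowns $Y_0, \ldots, Y_n$, the equations
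$$Y_0 - X_0 = 0, \qquad Y_{j+1} X_0 = Y_j X_1 \quad (0 \leq j < n),$$
and the linear equation obtained from $\Phi_n(T) = 0$ on replacing each $T^j$ by $Y_j$. In a
conjugate solution of $\Sigma_n$ the ratio $X_1/X_0$ has order $n$, so $n \in S$. Conversely,
if $n \in S$, take a conjugate solution of $\Sigma$ whose ratio $t = \alpha_1/\alpha_0$ has
order $n$, put $Y_j := t^j \alpha_0$, and rescale by Lemma~\ref{kummer}. Thus $\Sigma_n$ has a
conjugate solution if and only if $n \in S$, and $\Sigma_n$ is computable from $n$.
\end{proof}

\section{Refinements of the construction}
\label{refinements}

The construction yields more than Corollary~\ref{undecidable}. It works over any number field,
it gives undecidability with distinct conjugates or with a fixed number of unknowns, and it
rules out effective bounds. We keep the notation of the preceding proofs.

\subsection{Conjugates over a number field}

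Proposition~\ref{encode} was proved for every $k$. It remains to find the automorphisms of
Claim~2 in $G_k$.

\begin{theorem}
\label{numberfield}
Let $k$ be a number field. No algorithm decides whether a given Smyth system has a conjugate
solution over $k$.
\end{theorem}

\begin{proof}
Choose $f$ with $k \cap \QQ(\mu) \subseteq \QQ(\mu_f)$. If $a$ is a unit modulo $N$ and
$a \equiv 1$ modulo $\gcd(f,N)$, then some element of $G_k$ acts on $\mu_N$ by the power $a$.
Let $S$ be a recursively enumerable, nonrecursive set of multiples of $f$. In the proof of
Proposition~\ref{arithmetic}, choose the primes $q_e$ not dividing $f$.

Consider the solution built in Claim~2. We have $f \mid n_0$, and $n_1, \ldots, n_m$ are prime
to $f$. The exponents prescribed for $\sigma$ and for the $\rho_i$ are congruent to $1$ modulo
$f$. For $\nu \notin J_0$, the automorphisms $\tau_\nu$ and $\pi_\nu$ are prescribed only on
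roots of unity of order prime to $f$. For $\nu \in J_0$, write $h_\nu = h' n'$, where $h'$ is
$K^2$ or $K^2 n_0$ and $n'$ is the product of the $n_i$ with $i \in I_\nu \cap \{1,2\}$. Then
$\theta_\nu = \zeta_{h' n'}$, and the right hand side of (D3) is $\zeta_{h'}$ times an element
of $\mu_{n'}$. So it equals $\theta_\nu^a$ with $a \equiv n' \pmod{h'}$. Since
$n' \equiv 1 \pmod f$ by Lemma~\ref{normalform}(2), and $\gcd(f, h_\nu)$ divides $h'$, we have
$a \equiv 1$ modulo $\gcd(f,h_\nu)$.

Hence all the automorphisms may be chosen in $G_k$. For $n \in S$,
Proposition~\ref{encode} and Lemma~\ref{kummer} now give a conjugate solution of $\Sigma_n$
over $k$. For $n \notin S$ there is none, since there is none over $\QQ$.
\end{proof}

\subsection{Restricted forms of the problem}

\begin{proposition}
Let $k$ be a number field.
\begin{enumerate}
\item No algorithm decides whether a given Smyth system has a conjugate solution over $k$ with
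pairwise distinct coordinates.
\item There is an integer $N$ such that no algorithm decides whether a given system of
polynomial equations over $\ZZ$ in $N$ unknowns has a solution in nonzero numbers conjugate
over $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each partition of the unknowns of a Smyth system, identifying the unknowns within each part
gives another Smyth system. The original system has a conjugate solution if and only if one of
these finitely many systems has a conjugate solution with distinct coordinates. So~(1) follows
from Theorem~\ref{numberfield}. For~(2), take the fixed system $\Sigma$ from the proof of that
theorem and adjoin the single equation $X_0^{\varphi(n)} \Phi_n(X_1/X_0) = 0$. The result is
solvable if and only if $n \in S$.
\end{proof}

\subsection{Bounds and obstructions}

The solvable Smyth systems form a recursively enumerable set. By
Corollary~\ref{undecidable}, the unsolvable ones do not. So for any collection of necessary
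conditions whose failure can be certified by a finite computation, some unsolvable system
satisfies all the conditions. In this sense the theorem of Ellenberg and Hardt has no extension
to Smyth systems. Nor can the degree of a solution be bounded.

\begin{proposition}
There is no computable function $\Delta$ such that every Smyth system $\Sigma'$ with a
conjugate solution has one whose coordinates have degree at most $\Delta(\Sigma')$ over $\QQ$.
\end{proposition}

\begin{proof}
Suppose that $\Delta$ exists. Take $S$ and $\Sigma_n$ from the proof of
Corollary~\ref{undecidable}, and put $D := \Delta(\Sigma_n)$. If $n \in S$, then $\Sigma_n$ has
a conjugate solution of degree at most $D$. By Proposition~\ref{encode} it yields a solution of
(D1)--(D6) in which $\ord t = n$ and each $\eta_i$ is a ratio of two numbers of degree at most
$D$. So $\varphi(n_i) \leq D^2$ for $1 \leq i \leq m$. As $\varphi(N) \geq \sqrt{N/2}$ for all
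$N$, we get $n_i \leq 2 D^4$. By Claim~1 and Lemma~\ref{normalform}(1), it follows that
$n \in S$ if and only if $F_0, \ldots, F_E$ have a common zero $(n, n_1, \ldots, n_m)$ with the
$n_i$ odd, positive and at most $2D^4$. This would make $S$ recursive.
\end{proof}

Our systems contain many multiplicative relations, and our method controls only those ratios of
conjugates which are roots of unity. We do not know the answers to the following questions.

\begin{question}
Is solvability in conjugates decidable for Smyth systems which contain just one multiplicative
relation?
\end{question}

\begin{question}
Is every Galois stable, recursively enumerable subset of $\Qbar$ the set of values of a regular
function on the points with conjugate coordinates of some closed subvariety of
${\mathbb G}_m^n$, with the function and the subvariety defined over $\QQ$? In particular, is
$\ZZ$ such a set?
\end{question}

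\end{document}
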